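\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\csf}{CSF}
\DeclareMathOperator{\frob}{Frob}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\defn}{\textbf}

\title[A short proof of the Shareshian--Wachs conjecture]
{A short proof of the Shareshian--Wachs conjecture, using sign representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

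\begin{document}

\begin{abstract}
The Shareshian--Wachs conjecture, first proved by Brosnan and Chow and by
Guay-Paquet, says that the $q$-chromatic quasisymmetric function of a unit
interval graph describes the dot action on the cohomology of a regular
semisimple Hessenberg variety. We give a direct proof which consists of two
short lemmas. Under a Young subgroup, the cohomology breaks into one piece for
each colouring of the graph. A piece contains the sign representation once if
the colouring is proper, and not at all otherwise. No Hopf algebras, plethysm,
modular law or perverse sheaves are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the following statement,
conjectured by Shareshian and Wachs \cite[Conjecture~5.3]{SW12}. The notation
is explained in Sections~\ref{sec:csf} and~\ref{sec:hess}.

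\begin{theorem}\label{thm:main}
For every Hessenberg function $h\colon[n]\to[n]$,
\[
  \omega\bigl(\frob_q(S_n,H^*_T(h),\CC[\LL])\bigr)=\csf_q\bigl(G(h)\bigr).
\]
\end{theorem}

Several proofs are known. That of Brosnan and Chow \cite{BC18} rests on the
local invariant cycle theorem, and there are related approaches through
character sheaves \cite{AN22,BHL26}. Guay-Paquet \cite{GP16} builds a Hopf
algebra of Dyck paths, computes the character of the dot action over a second
polynomial subring of $H^*_T(h)$, and returns to $\CC[\LL]$ with a plethystic
substitution and a sign-reversing involution. A third route is to check that
both sides satisfy the modular law and agree on disjoint unions of complete
graphs, and then to apply a uniqueness theorem of Abreu and Nigro \cite{AN21}.
It is taken by Precup and Sommers \cite{PS22}, by Kiem and Lee \cite{KL24}, and
in a more elementary form by Horiguchi, Masuda and Sato \cite{HMS23}; see also
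\cite{GP25}.

Here we simply compare the coefficients of a monomial on the two sides. On the
right, the coefficient counts proper colourings. On the left, it is the
multiplicity of the sign representation of a Young subgroup. The orbits of this
subgroup on the torus-fixed points are indexed by all colourings, proper or
not, and they cut the cohomology into pieces (Lemma~\ref{lem:cut}). A proper
colouring gives a regular representation, and a single monochromatic edge is
enough to rule out the sign representation (Lemma~\ref{lem:sign}). The whole
argument is in Section~\ref{sec:proof}.

Besides Tymoczko's presentation of $H^*_T(h)$, through which the dot action is
defined, the only geometric input is the list of Betti numbers found in
\cite{DPS92}. To show that no difficulty is hidden there, we rederive what we
need of it from the presentation in Section~\ref{sec:count}. A reader who
accepts \cite{DPS92} can stop before that section.

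\subsection*{Credits}
The closest earlier work is \cite{GP16}. The filtration by orbits of a Young
subgroup comes from Section~10.2 of that paper, and the divisibility of
alternating elements, which is Step~1 in Lemma~\ref{lem:sign}, comes from its
Section~10.3. We prove both in the form that we use. (For restrictions of the
dot action in other Lie types, see \cite{LPS26}.) Bounding a Hilbert series one
vertex at a time, as in Lemma~\ref{lem:cut}, is standard in GKM theory
\cite{GZ01}. What we add is Step~2 in Lemma~\ref{lem:sign}, which shows that
these alternating elements vanish in ordinary cohomology. This lets us work
over $\CC[\LL]$ throughout, and it removes the need for the Hopf algebra, the
second subring, the change of base ring and the involution.

\section{Colourings and their ascents}\label{sec:csf}

Fix $n\geq1$ and a \defn{Hessenberg function} $h\colon[n]\to[n]$, meaning that
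$h$ is weakly increasing and $h(i)\geq i$ for all $i$. The graph $G(h)$ has
vertex set $[n]$ and edge set
\[
  E=\{(i,j) : i<j\leq h(i)\}.
\]
A \defn{colouring} is any function $\kappa$ from $[n]$ to the positive
integers. We call an edge $(i,j)\in E$
\begin{itemize}[nosep,label=--]
  \item an \defn{ascent} of $\kappa$ if $\kappa(i)<\kappa(j)$,
  \item \defn{monochromatic} if $\kappa(i)=\kappa(j)$, and
  \item a \defn{descent} of $\kappa$ if $\kappa(i)>\kappa(j)$.
\end{itemize}
Write $\Asc(\kappa)$ for the set of ascents and $\asc(\kappa)$ for its size.
Permutations of $[n]$ are colourings, so this notation applies to them too. A
colouring is \defn{proper} if no edge is monochromatic, and the
\defn{$q$-chromatic quasisymmetric function} is
\[
  \csf_q\bigl(G(h)\bigr)
  =\sum_{\kappa\text{ proper}}q^{\asc(\kappa)}\,x_{\kappa(1)}\cdots x_{\kappa(n)}.
\]

Let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be a list of positive integers with sum
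$n$. A colouring has \defn{type} $\alpha$ if it takes each value $i\in[r]$
exactly $\alpha_i$ times. A quasisymmetric function of degree $n$ is determined
by the coefficients of the monomials
$x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$, and in our case
\begin{equation}\label{eq:right}
  [x^\alpha]\,\csf_q\bigl(G(h)\bigr)
  =\sum_{\kappa\text{ proper, of type }\alpha}q^{\asc(\kappa)}.
\end{equation}

\section{Hessenberg varieties and the dot action}\label{sec:hess}

Let $D$ be a diagonal $n\times n$ complex matrix with distinct eigenvalues. The
\defn{regular semisimple Hessenberg variety} $\hess(D,h)$ is the variety of
complete flags $F_\bullet$ in $\CC^n$ with $DF_i\subseteq F_{h(i)}$ for all
$i$. The diagonal torus $T$ acts on it, and we write $H^*_T(h)$ for its
equivariant cohomology with complex coefficients. This is a graded module over
$H^*_T(\mathrm{pt})=\CC[\LL]=\CC[L_1,\ldots,L_n]$. We halve cohomological
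degrees, so that each $L_i$ has degree~1.

\subsection{The moment graph}
For $w\in S_n$ and $e=(i,j)\in E$, let $we$ be the permutation obtained from
$w$ by swapping the entries $w(i)$ and $w(j)$, and put
\[
  \ell(w,e)=L_{w(i)}-L_{w(j)}.
\]
The \defn{moment graph} has vertex set $S_n$, and it joins $w$ to $we$ for each
$e\in E$. The \defn{label} of this edge is $\ell(w,e)=-\ell(we,e)$, whose sign
does not matter. The labels at any one vertex are pairwise non-proportional
linear forms, so they are pairwise coprime.

For $U\subseteq S_n$, let $\TT(U)$ be the graded $\CC[\LL]$-module of functions
$f\colon U\to\CC[\LL]$ which satisfy the \defn{edge conditions}
\[
  f(w)\equiv f(we)\pmod{\ell(w,e)}
  \qquad\text{whenever $e\in E$ and $w,we\in U$.}
\]
By GKM theory \cite{GKM98}, as applied by Tymoczko \cite{Tym08}, restriction to
the fixed points identifies $H^*_T(h)$ with $\TT_h=\TT(S_n)$.

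\subsection{The dot action}
Let $\sigma\in S_n$ act on $\CC[\LL]$ by $\sigma(L_i)=L_{\sigma(i)}$. Tymoczko's
\defn{dot action} on $\TT_h$ is defined by
\[
  (\sigma\cdot f)(\sigma w)=\sigma\bigl(f(w)\bigr).
\]
Since $\sigma(\ell(w,e))=\ell(\sigma w,e)$, the same formula gives an action of
a subgroup $Y\subseteq S_n$ on $\TT(U)$ whenever $YU=U$.

For a graded $\CC[\LL]$-module $N$, write
$\overline N=N/\langle\LL\rangle N$, where $\langle\LL\rangle$ is the ideal
generated by $L_1,\ldots,L_n$. The dot action descends to $\overline{\TT_h}$,
which is the ordinary cohomology of $\hess(D,h)$. The module $\TT_h$ is free,
and the graded trace of $\sigma$ over $\CC[\LL]$ is defined in \cite{GP16} from
the diagonal entries of its matrix in a homogeneous basis. These entries are
constants, so this is the usual graded trace on $\overline{\TT_h}$. Thus
\[
  \frob_q(S_n,H^*_T(h),\CC[\LL])
  =\sum_{d\geq0}q^d\,\frob\bigl((\overline{\TT_h})_d\bigr),
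\]
where $\frob$ is the ordinary Frobenius characteristic.

\subsection{The Hilbert series}
De Mari, Procesi and Shayman \cite{DPS92} showed that $\hess(D,h)$ is paved by
affine cells indexed by $w\in S_n$, the complex dimension of a cell being the
number of descents of $w$ in $E$. Replacing each $w(i)$ by $n+1-w(i)$ turns
descents into ascents. As there is no odd cohomology, $H^*_T(h)$ is isomorphic
to $\CC[\LL]\otimes H^*(\hess(D,h))$ as a graded module, so its Hilbert series
is
\begin{equation}\label{eq:hilb}
  \hilb(\TT_h)=\sum_{w\in S_n}\frac{q^{\asc(w)}}{(1-q)^n}.
\end{equation}

\section{One fact about symmetric functions}\label{sec:sym}

From now on, fix $\alpha$ as in Section~\ref{sec:csf}. Let $c$ be the weakly
increasing colouring of type $\alpha$, and let
\[
  Y=\{\sigma\in S_n : c\circ\sigma=c\}
\]
be the corresponding \defn{Young subgroup}. A vector $v$ in a representation
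$V$ of $Y$ is \defn{alternating} if $\sigma\cdot v=\sgn(\sigma)v$ for all
$\sigma\in Y$. We write $V^\alt$ for the space of such vectors.

Let $\omega$ be the involution which exchanges the complete and the elementary
symmetric functions. If $V$ is a finite-dimensional representation of $S_n$,
then $[x^\alpha]\,\omega(\frob V)$ is the Hall inner product of $\frob V$ with
the elementary symmetric function indexed by $\alpha$. The latter is the
characteristic of the representation induced from the sign representation of
$Y$ (see \cite[Sections~I.4 and~I.7]{Mac95}). By Frobenius reciprocity, the
inner product is $\dim V^\alt$. Hence
\begin{equation}\label{eq:left}
  [x^\alpha]\,\omega\bigl(\frob_q(S_n,H^*_T(h),\CC[\LL])\bigr)
  =\hilb\bigl((\overline{\TT_h})^\alt\bigr).
\end{equation}

\section{The sign representation, one colouring at a time}\label{sec:proof}

We have to show that the right-hand sides of \eqref{eq:right} and
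\eqref{eq:left} agree.

\subsection{Ordering the vertices}
The orbits of $Y$ acting on $S_n$ by left multiplication are the sets
\[
  \OO_\kappa=\{w\in S_n : c\circ w=\kappa\},
\]
one for each colouring $\kappa$ of type $\alpha$. List the permutations as
$w_1,\ldots,w_{n!}$ in decreasing lexicographic order of the words
\[
  \bigl(c(w(1)),\ldots,c(w(n)),\;w(1),\ldots,w(n)\bigr).
\]
Each orbit is a consecutive block of this list. If $i<j$ and $w(i)<w(j)$, then
$c(w(i))\leq c(w(j))$, so swapping $w(i)$ and $w(j)$ makes the word larger.
Therefore, for $w\in\OO_\kappa$ and $e\in E$:
\begin{itemize}[nosep,label=--]
  \item $we$ comes before $w$ exactly when $e$ is an ascent of $w$;
  \item $we$ lies in an earlier orbit exactly when $e$ is an ascent of
    $\kappa$;
  \item $we$ lies in the same orbit exactly when $e$ is monochromatic for
    $\kappa$.
\end{itemize}

\subsection{Cutting along the orbits}
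For each colouring $\kappa$ of type $\alpha$, let
\[
  K_\kappa=\bigl\{f\in\TT(\OO_\kappa) :
  \ell(w,e)\text{ divides }f(w)\text{ for all }w\in\OO_\kappa,\
  e\in\Asc(\kappa)\bigr\}.
\]
This is a graded $\CC[\LL]$-module which is stable under $Y$.

\begin{lemma}\label{lem:cut}
As graded representations of $Y$, we have
$\overline{\TT_h}\cong\bigoplus_{\kappa\text{ of type }\alpha}\overline{K_\kappa}$.
\end{lemma}

\begin{proof}
Let $U_k=\{w_1,\ldots,w_k\}$. The kernel of the restriction map
$\TT(U_k)\to\TT(U_{k-1})$ consists of the functions supported at $w_k$ whose
value there is a multiple of $\prod_{e\in\Asc(w_k)}\ell(w_k,e)$. It is free of
rank one, with a generator of degree $\asc(w_k)$. Thus
\[
  \hilb\TT(U_k)-\hilb\TT(U_{k-1})\leq\frac{q^{\asc(w_k)}}{(1-q)^n}
\]
coefficientwise, with equality exactly when the restriction map is onto. By
\eqref{eq:hilb}, the sum of these inequalities over all $k$ is an equality. So
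every restriction map is onto, and by induction every $\TT(U_k)$ is free.

Now let $U$ be the union of the orbits which come before $\OO_\kappa$. The
edges from $\OO_\kappa$ to $U$ are those given by the ascents of $\kappa$, so
we have a $Y$-equivariant exact sequence
\[
  0\longrightarrow K_\kappa\longrightarrow\TT(U\cup\OO_\kappa)
  \longrightarrow\TT(U)\longrightarrow0.
\]
Since $\TT(U)$ is free, the sequence splits over $\CC[\LL]$, and so it remains
exact modulo $\langle\LL\rangle$. By Maschke's theorem,
$\overline{\TT(U\cup\OO_\kappa)}\cong\overline{\TT(U)}\oplus\overline{K_\kappa}$
as graded representations of $Y$. Adding the orbits one at a time gives the
lemma.
\end{proof}

\subsection{Computing the multiplicities}

\begin{lemma}\label{lem:sign}
The Hilbert series of $(\overline{K_\kappa})^\alt$ is $q^{\asc(\kappa)}$ if
$\kappa$ is proper, and it is zero otherwise.
\end{lemma}

\begin{proof}
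If $\kappa$ is proper, then no edge of the moment graph joins two vertices of
$\OO_\kappa$. So $K_\kappa$ has the basis
\[
  \one_w\prod_{e\in\Asc(\kappa)}\ell(w,e),\qquad w\in\OO_\kappa,
\]
where $\one_w$ is the indicator function of $w$. The group $Y$ permutes this
basis simply transitively. Hence $\overline{K_\kappa}$ is the regular
representation, placed in degree $\asc(\kappa)$, and it contains the sign
representation once.

Suppose now that $\kappa$ is not proper. By averaging over $Y$, every
alternating element of $\overline{K_\kappa}$ lifts to an alternating element
$f\in K_\kappa$. We will show that $f\in\langle\LL\rangle K_\kappa$.

\smallskip\noindent\textit{Step 1.}
Let $w\in\OO_\kappa$, let $e=(i,j)$ be monochromatic, and let $\tau$ be the
transposition of $w(i)$ and $w(j)$. Then $\tau\in Y$ and $\tau w=we$, so
\begin{equation}\label{eq:flip}
  f(we)=-\tau\bigl(f(w)\bigr).
\end{equation}
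Modulo $\ell(w,e)$, the transposition $\tau$ acts trivially on $\CC[\LL]$, and
the edge condition becomes $f(w)\equiv-f(w)$. Thus $\ell(w,e)$ divides $f(w)$
for every monochromatic edge $e$. The same holds for every ascent $e$ of
$\kappa$, by the definition of $K_\kappa$.

\smallskip\noindent\textit{Step 2.}
Fix one monochromatic edge $e$. It splits $\OO_\kappa$ into pairs
$P=\{w,we\}$. For each pair, choose one of its two elements as $w$, put
$\ell_P=\ell(w,e)$, and define
\[
  g_P=\begin{cases}
    f/\ell_P&\text{on $P$,}\\
    0&\text{on the rest of $\OO_\kappa$.}
  \end{cases}
\]
The values of $g_P$ are polynomials by Step~1. We claim that $g_P\in K_\kappa$.
If $e'\neq e$ is an ascent or a monochromatic edge of $\kappa$, then
$\ell(v,e')$ divides $g_P(v)$ for every $v\in\OO_\kappa$, by Step~1 and the
coprimality of the labels at $v$. This gives all the required conditions,
except for the edge conditions which come from $e$. Of these, only the one on
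$P$ involves nonzero values. With $\tau$ as in Step~1, we have
$\tau(\ell_P)=-\ell_P$, so \eqref{eq:flip} gives
\[
  g_P(we)=\tau\bigl(g_P(w)\bigr)\equiv g_P(w)\pmod{\ell_P}.
\]
This proves the claim, and so
$f=\sum_P\ell_P\,g_P$ lies in $\langle\LL\rangle K_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:cut} and~\ref{lem:sign},
\[
  \hilb\bigl((\overline{\TT_h})^\alt\bigr)
  =\sum_{\kappa\text{ proper, of type }\alpha}q^{\asc(\kappa)}.
\]
So \eqref{eq:right} and \eqref{eq:left} agree for every $\alpha$. Both sides of
the theorem are quasisymmetric of degree $n$, so they are equal.
\end{proof}

\section{An optional extra: the Hilbert series without geometry}
\label{sec:count}

The proof of Theorem~\ref{thm:main} is complete. For readers who prefer to
start from the edge conditions alone, we now derive \eqref{eq:hilb} and the
freeness of $\TT_h$ algebraically, by constructing flow-up classes. The
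existence of such classes is well known from geometry. Our construction adapts
the recursion for Schubert classes by divided differences; related recursions
for Hessenberg varieties appear in \cite{Tef13,CHL20}.

Write $\leq$ for the Bruhat order on $S_n$, and put
$p_w=\prod_{e\in\Asc(w)}\ell(w,e)$. Swapping entries $w(i)<w(j)$ with $i<j$
moves a permutation earlier in the list of Section~\ref{sec:proof}, so a
permutation which is larger in Bruhat order comes earlier.

\begin{proposition}\label{prop:flow}
For each $w\in S_n$ there is an element $\xi_w\in\TT_h$ which is supported on
$\{u:u\leq w\}$ and satisfies $\xi_w(w)=p_w$.
\end{proposition}

This is enough. In the notation of Lemma~\ref{lem:cut}, the element $\xi_{w_k}$
restricts to a generator of the kernel of $\TT(U_k)\to\TT(U_{k-1})$. By
induction on $k$, the restrictions of $\xi_{w_1},\ldots,\xi_{w_k}$ span
$\TT(U_k)$. All the restriction maps are therefore onto, which gives both
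freeness and \eqref{eq:hilb}.

\begin{proof}
We use induction along the Bruhat order. If $w$ is the identity, take
$\xi_w=p_w\one_w$. Otherwise, choose a simple transposition $s=(a\;\,a{+}1)$
with $sw<w$, and put $\delta=L_{a+1}-L_a$. Congruences below are modulo
$\delta$. The edges of the moment graph with label $\pm\delta$ all join some
$u$ to $su$.

Suppose that $sv<v\leq w$. The set $\{u:u\leq v\}$ is stable under $s$ by the
lifting property \cite[Proposition~2.2.7]{BB05}, so it contains the support of
$s\cdot\xi_{sv}$. Comparing the ascents of $v$ and $sv$, we find
\[
  (s\cdot\xi_{sv})(v)=s(p_{sv})=\begin{cases}
    \delta p_v&\text{if $v$ and $sv$ are adjacent in the moment graph,}\\
    p_v&\text{otherwise.}
  \end{cases}
\]
If $w$ and $sw$ are not adjacent, we can thus take $\xi_w=s\cdot\xi_{sw}$. If
they are adjacent, then $g=(s-1)\cdot\xi_{sw}\in\TT_h$ satisfies
\begin{equation}\label{eq:g}
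  s\cdot g=-g,\qquad g(w)=\delta p_w,\qquad g(u)=0\text{ unless }u\leq w.
\end{equation}
We will correct $g$ until all its values are divisible by $\delta$.

Let $v$ be the first permutation in the list with $g(v)\not\equiv0$, if there
is one. Then $v<w$. Since $g(sv)\equiv-g(v)\not\equiv0$, we have $sv<v$, and
the edge conditions show that $v$ and $sv$ are not adjacent. For each
$e\in\Asc(v)$ we have $g(ve)\equiv0$, so $\ell(v,e)$ divides $g(v)$ in the
polynomial ring $\CC[\LL]/\langle\delta\rangle$.

These linear forms are nonzero in that ring, as $v$ and $sv$ are not adjacent.
They are also pairwise non-proportional there. Otherwise two of them would be
$\pm(L_a-L_b)$ and $\pm(L_{a+1}-L_b)$ for some $b\notin\{a,a+1\}$. Let
$i=v^{-1}(a+1)$, $j=v^{-1}(a)$ and $m=v^{-1}(b)$, so that $i<j$. Both forms
come from ascents of $v$, so either $i<j<m\leq h(i)$ or
$m<i<j\leq h(m)\leq h(i)$. In both cases $(i,j)\in E$, which would make $v$ and
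$sv$ adjacent.

It follows that $g(v)\equiv\varphi\,p_v$ for some $\varphi\in\CC[\LL]$.
Subtract $(s-1)\cdot(\varphi\,\xi_{sv})$ from $g$. This preserves \eqref{eq:g},
changes only values at permutations $u\leq v$, and makes $g(v)\equiv0$. The
first offending permutation has moved later in the list, so after finitely many
steps all values of $g$ are divisible by $\delta$.

Now put $\xi_w=g/\delta$. The edge conditions with labels other than
$\pm\delta$ are inherited from $g$ by coprimality. The remaining ones hold
because $s\cdot\xi_w=\xi_w$, which gives
$\xi_w(su)=s(\xi_w(u))\equiv\xi_w(u)$ for all $u$.
\end{proof}

\end{document}
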